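\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[text={6.75in,9.5in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Target patterns and wavenumber selection far from onset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Target patterns are stationary radial solutions whose concentric rolls extend to infinity. Pomeau and Manneville predicted in 1981 that they select the wavenumber at which straight rolls are marginally stable against bending. Existence proofs have so far been confined to small amplitudes. For Swift--Hohenberg equations with analytic superlinear nonlinearities in two and three dimensions, we prove that target patterns exist whenever some periodic profile has less energy than all constant states, and that they obey the predicted selection law. For the cubic equation, this covers all parameters $0<\mu<\mu_\mathrm{Max}$, where $\mu_\mathrm{Max}\geq3+\sqrt6$, and we obtain planar solutions of the form $u_*(|x|+\theta)+O(1/|x|)$, where $u_*$ is the unique roll of least energy. The proofs combine energy minimization with an analysis of the slow drift that curvature induces along the family of rolls.
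\end{abstract}

\section{Introduction}

Concentric rolls are a familiar sight in pattern-forming systems, for instance in convection experiments in cylindrical containers \cite{CH}. A stationary radial solution that has a core near the origin and resembles straight periodic rolls at all large distances is called a target (or focus) pattern. We ask whether such solutions exist at finite amplitude, and what their spatial period is.

The standard model for these questions is the Swift--Hohenberg equation
\begin{equation}\label{SH}
U_t=-(1+\Delta)^2U+\mu U+\nu U^2-U^3,\qquad x\in\R^n.
\end{equation}
For fixed $(\mu,\nu)$, straight rolls exist for a whole band of wavenumbers. Pomeau and Manneville \cite{PM} argued, by a formal expansion in the curvature, that bending the rolls into circles removes this freedom. Far from the core, the wavenumber should lie on the zigzag boundary, where the transverse phase-diffusion coefficient vanishes. This is one of the classical mechanisms of wavenumber selection \cite{CH}. The argument is a solvability condition at infinity, and it leaves open whether a solution that satisfies this condition can be continued to a regular solution at the origin.

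The closest rigorous result is due to Scheel \cite{Scheel}, who developed center-manifold and normal-form theory for radial dynamics and constructed focus patterns near Turing bifurcations. This method needs the amplitude to be small. Radial solutions that decay at infinity have been constructed near onset \cite{LS} and, with computer assistance, at individual parameter values \cite{BHL}. Selection by grain boundaries, growth, and boundary conditions is studied in \cite{LloydScheel,GS,DEFS}. We are not aware of an existence proof for target patterns away from onset.

Our starting point is an idea that Bramburger et al.\ \cite{B} introduced to explain the collapse of snaking branches of localized patterns. The one-dimensional steady-state equation has a conserved quantity $\cH$. In the radial equation, the value $h$ of $\cH$ drifts slowly along the family of rolls, and averaging gives
\begin{equation}\label{drift}
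h_r\approx\frac{n-1}{r}\,S,\qquad S=\cE-h,
\end{equation}
where $\cE$ is the mean energy of the roll. Localization forces $h$ to end at the level of the rest state, and the equilibria of (\ref{drift}) on that level are the Maxwell points. For $n=2,3$, the results in \cite{B} concern large $r$ only, and the hyperbolicity of the rolls is checked numerically.

For a target pattern, nothing prescribes the final value of $h$. It must therefore be an equilibrium of (\ref{drift}), and this is the Pomeau--Manneville condition. The formula for $S$ shows that a roll of least energy is such an equilibrium, and that it is attracting. This suggests solving the problem in the core by minimizing energy, and then using the drift equation to find the behavior at infinity. Carrying this out for $n=2,3$, we obtain the following results:
\begin{compactitem}
\item If some periodic profile has less energy than all constants, then radial minimizers of the energy exist, and each of them is a target pattern (Theorem~\ref{t:exist}). No smallness or nondegeneracy is assumed.
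\item Every target pattern selects a roll with $S=0$. If this roll is hyperbolic, we determine the phase at infinity. A logarithmic phase correction can occur only in the plane, and it is absent for minimizers (Theorem~\ref{t:select}).
\item After a localized radial perturbation of any size, the time evolution accumulates only on target patterns (Theorem~\ref{t:flow}).
\item For (\ref{SH}) with $\nu=0$, we verify all hypotheses, including hyperbolicity, for $0<\mu<\mu_\mathrm{Max}$ without numerical input (Theorem~\ref{t:SH}).
\end{compactitem}

The general results are stated in \S\ref{s:results} and specialized to (\ref{SH}) in \S\ref{s:SH}. We study rolls of least energy in \S\ref{s:rolls}, construct radial minimizers in \S\ref{s:min}, and prove that they converge to rolls in \S\ref{s:conv}. The drift along the family of rolls is analysed in \S\ref{s:drift}, and the logarithmic correction in \S\ref{s:log}.

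\section{Main results}\label{s:results}

Let $n\in\{2,3\}$ and consider
\begin{equation}\label{pde}
U_t=-\Delta^2U-2\Delta U-F'(U),\qquad x\in\R^n.
\end{equation}

\begin{hypothesis}\label{h:F}
The function $F:\R\to\R$ is real analytic, and $F'(u)/u\to\infty$ as $|u|\to\infty$.
\end{hypothesis}

By elliptic regularity, bounded stationary solutions have bounded derivatives of all orders. If $U=U(r)$ is a radial stationary solution, then $z=(U,U',\Delta U,(\Delta U)')$ satisfies
\begin{equation}\label{ode}
z_1'=z_2,\qquad z_2'=z_3-\rho z_2,\qquad z_3'=z_4,\qquad z_4'=-2z_3-F'(z_1)-\rho z_4,
\end{equation}
where $\rho=(n-1)/r$. Along solutions,
\begin{equation}\label{H}
\cH(z):=z_2z_4+z_2^2-\tfrac12z_3^2+F(z_1)\qquad\text{satisfies}\qquad \cH'=-2\rho\, z_2(z_2+z_4).
\end{equation}
For $\rho=0$ we recover the one-dimensional equation
\begin{equation}\label{1d}
u''''+2u''+F'(u)=0,
\end{equation}
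which conserves $\cH$ and has the Lagrangian $L[u]:=\frac12(u'')^2-(u')^2+F(u)$. We write $\langle\cdot\rangle$ for the mean of a periodic function and set $\cE(u):=\langle L[u]\rangle$. For periodic solutions of (\ref{1d}), one integration by parts gives the identity
\begin{equation}\label{S}
S(u):=-2\langle u'(u'+u''')\rangle=\cE(u)-\cH(u)
\end{equation}
of \cite[Lemma~3.1]{B}. The transverse phase-diffusion coefficient is $S(u)/\langle(u')^2\rangle$, so $S=0$ is the zigzag boundary.

A \emph{roll} is a periodic solution of (\ref{1d}) that has exactly two critical points in each minimal period, both nondegenerate, and is even about each of them. We place a minimum at $x=0$. A roll is \emph{hyperbolic} if two of its four Floquet multipliers lie off the unit circle. A \emph{target pattern with roll $u$} is a bounded radial stationary solution for which the distance from $z(r)$ to the orbit of $u$ in $\R^4$ tends to zero as $r\to\infty$. The spacing of its successive minima then tends to the period of $u$.

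Let $\lambda$ be the infimum of $\cE(u)$ over all periodic $u\in H^2_\mathrm{loc}(\R)$ of any period. It is finite because $\langle(u')^2\rangle\leq\langle\frac14(u'')^2+u^2\rangle$. Our second assumption says that constants are not optimal.

\begin{hypothesis}\label{h:lambda}
We have $\lambda<\min F$.
\end{hypothesis}

We set $W:=F-\lambda$ and $w:=\min W>0$, and we call a roll with $\cE(u)=\lambda$ a \emph{ground state}. A \emph{segment} is a function $v\in H^2(0,\ell)$ with $v'(0)=v'(\ell)=0$, and a \emph{lap} is a monotone segment. Even reflection turns a segment into a periodic function, so its \emph{action} satisfies
\begin{equation}\label{pos}
A(v):=A_\lambda(v)\geq0,\qquad\text{where}\qquad A_h(v):=\int_0^\ell(L[v]-h)\dd x.
\end{equation}
If a smooth family of segments passes through a solution $v$ of (\ref{1d}), and a dot denotes the derivative along the family at $v$, then integration by parts gives
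\begin{equation}\label{var}
\dot A_h=(\cH(v)-h)\,\dot\ell-\big[v'''\dot v\big]_0^\ell .
\end{equation}

\begin{proposition}\label{p:ground}
Suppose that Hypotheses~\ref{h:F}--\ref{h:lambda} hold. Then the set of ground states is finite and nonempty, and each ground state has $\cH=\lambda$ and $S=0$. Every segment with $A(v)=0$ is the restriction of a translate of a ground state.
\end{proposition}

For radial functions on the ball $B_R$, we define
\[
E(V;R):=\int_0^R\Big(\tfrac12(\Delta V)^2-(V')^2+W(V)\Big)r^{n-1}\dd r.
\]
A bounded radial stationary solution $U$ is an \emph{almost minimizer} if there is a constant $C_U\geq0$ such that
\begin{equation}\label{almost}
E(U;R)\leq E(U+\psi;R)+C_U\qquad\text{for all $R>0$ and all radial $\psi\in H^2_0(B_R)$}.
\end{equation}
It is a \emph{radial minimizer} if we can take $C_U=0$.

\begin{theorem}\label{t:exist}
Suppose that Hypotheses~\ref{h:F}--\ref{h:lambda} hold.
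\begin{compactenum}[(i)]
\item Equation (\ref{pde}) has a radial minimizer.
\item Every almost minimizer is a target pattern whose roll is a ground state.
\end{compactenum}
\end{theorem}

The next theorem applies to all target patterns, whether or not they minimize the energy.

\begin{theorem}\label{t:select}
Suppose that Hypothesis~\ref{h:F} holds, and let $U$ be a target pattern with roll $u$.
\begin{compactenum}[(i)]
\item We have $S(u)=0$.
\item If $u$ is hyperbolic, then there are constants $\theta,\kappa\in\R$ such that, as $r\to\infty$,
\[
U(r)=u(r-\kappa\ln r+\theta)+O(r^{-1})\quad(n=2),\qquad
U(r)=u(r+\theta)+O(r^{-1}\ln r)\quad(n=3).
\]
\item If, in addition, $n=2$, Hypothesis~\ref{h:lambda} holds, and $U$ is an almost minimizer, then $\kappa=0$.
\end{compactenum}
\end{theorem}

Finally, the selection persists under the time evolution.

\begin{theorem}\label{t:flow}
Suppose that Hypotheses~\ref{h:F}--\ref{h:lambda} hold. Let $U_*$ be a radial minimizer and $v_0\in H^2(\R^n)$ be radial. Then the solution of (\ref{pde}) with $U(0)=U_*+v_0$ exists in $U_*+H^2(\R^n)$ for all $t\geq0$. Every sequence $t_j\to\infty$ has a subsequence along which $U(t_j)$ converges in $L^2_\mathrm{loc}$ to an almost minimizer, and hence to a target pattern whose roll is a ground state.
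\end{theorem}

\section{Application to the Swift--Hohenberg equation}\label{s:SH}

Equation (\ref{SH}) corresponds to $F(u)=\frac{1-\mu}{2}u^2-\frac\nu3u^3+\frac14u^4$. Note that our $\mu$ and that of \cite{B} have opposite signs.

\subsection{Verification of Hypotheses~\ref{h:F}--\ref{h:lambda}}

Hypothesis~\ref{h:F} is clear. For $\mu>0$, the function $(4\mu/3)^{1/2}\cos x$ shows that
\begin{equation}\label{trial}
\lambda\leq-\mu^2/6.
\end{equation}
If $\mu\leq1-\frac29\nu^2$, then $\min F=0$, and Hypothesis~\ref{h:lambda} holds as soon as some periodic profile has negative energy. Theorems~\ref{t:exist} and~\ref{t:flow} therefore apply for $0<\mu\leq1-\frac29\nu^2$. They also apply in the part of this region with $\mu\leq0$ in which some roll has negative energy.

Now let $\nu=0$. Then $\min F=-\frac14(\mu-1)_+^2$, and (\ref{trial}) gives Hypothesis~\ref{h:lambda} for $0<\mu<3+\sqrt6$. For $\mu>1$, the substitution $u=\sqrt{\mu-1}\,y$ yields
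\[
\frac{\cE(u)-\min F}{\mu-1}=\Big\langle\tfrac12(y'')^2-(y')^2+\tfrac{\mu-1}{4}(y^2-1)^2\Big\rangle,
\]
and the right-hand side is nondecreasing in $\mu$. The positive $\mu$ for which Hypothesis~\ref{h:lambda} holds thus form an interval $(0,\mu_\mathrm{Max})$ with $\mu_\mathrm{Max}\geq3+\sqrt6$. Its upper end is the Maxwell point between rolls and the nonzero constant states.

\subsection{The selected roll}

\begin{lemma}\label{l:SH}
Let $\nu=0$ and $0<\mu<\mu_\mathrm{Max}$. Then there is exactly one ground state $u_*$, and it is hyperbolic. If $\mu\leq1$, then $u_*$ is the only roll with $S=0$.
\end{lemma}

Together with Theorems~\ref{t:exist} and~\ref{t:select}, this lemma gives the following unconditional result.

\begin{theorem}\label{t:SH}
Let $\nu=0$ and $0<\mu<\mu_\mathrm{Max}$. Then (\ref{SH}) has a smooth radial stationary solution that minimizes the energy under compactly supported radial perturbations and satisfies, for some $\theta\in\R$,
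\[
U(r)=u_*(r+\theta)+O(r^{-1})\quad(n=2),\qquad U(r)=u_*(r+\theta)+O(r^{-1}\ln r)\quad(n=3).
\]
The roll $u_*$ lies on the zigzag boundary. If $\mu\leq1$, then every target pattern of (\ref{SH}) has the roll $u_*$, so that all target patterns have the same wavenumber.
\end{theorem}

The proof of the lemma uses $(u')^{3/2}$, viewed as a function of $u$, as the unknown. We take this substitution from the theory of twist systems \cite{BV} and combine it with a rescaling of the amplitude. The link between nondegenerate minimality and hyperbolicity is classical; see \cite{MM}.

\begin{proof}[Proof of Lemma~\ref{l:SH}]
\emph{Ground states change sign.} Since $F$ is even, it suffices to exclude $u\geq0$. For each constant $c$, we have $\langle(u''+u-c)^2\rangle\geq0$ and hence
\[
\cE(u)\geq\big\langle F(u)-\tfrac12(u-c)^2\big\rangle.
\]
If $\mu\geq3$, take $c=\sqrt{\mu-1}$. For $u\geq0$ we have $F(u)-\min F=\frac14(u-c)^2(u+c)^2\geq\frac12(u-c)^2$, so $\cE(u)\geq\min F>\lambda$. If $\mu<3$, take $c=u_0^3/2$ with $u_0=\sqrt{2\mu/3}$. Then
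\[
F(u)-\tfrac12(u-c)^2=\tfrac14u(u-u_0)^2(u+2u_0)-\mu^3/27,
\]
so $\cE(u)\geq-\mu^3/27>\lambda$ by (\ref{trial}).

\emph{A convex functional.} Let $v$ be a lap with $v'>0$ in the interior. Write $v=c+ay$, where $a>0$ and $y$ increases from $-1$ to $1$, and regard $q=(y')^{3/2}$ as a function of $y$. Changing variables gives $A_h(v)=a^2J_h$ with
\begin{equation}\label{J}
J_h=\int_{-1}^1\Big(\tfrac29q_y^2-q^{2/3}+\frac{F(c+ay)-h}{a^2}\,q^{-2/3}\Big)\dd y.
\end{equation}
Conversely, each $q$ in the convex set of functions in $H^1_0(-1,1)$ that are positive in $(-1,1)$ and satisfy $q^{-2/3}\in L^1$ defines a lap through $y'=q^{2/3}$. In particular, $J_\lambda\geq0$ on this set by (\ref{pos}). The first two terms in (\ref{J}) are convex in $q$. We will also use that
\begin{equation}\label{cvx}
(t,q)\mapsto t^2q^{-2/3}\quad\text{is convex on $t\geq0$, $q>0$, and nondecreasing in $t$}.
\end{equation}
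Let $c=0$, $h=\lambda$, and $a=\mathrm{e}^s$. Then
\[
a^{-2}W(ay)=b^2+\Big(|\lambda|^{1/2}+\tfrac{1-\mu}{2}\Big)y^2,\qquad b:=\tfrac12\mathrm{e}^sy^2-|\lambda|^{1/2}\mathrm{e}^{-s}.
\]
The coefficient of $y^2$ is positive by Hypothesis~\ref{h:lambda}, and $|b|$ is convex in $s$ because $b_{ss}=b$. By (\ref{cvx}), the last term in (\ref{J}) is jointly convex in $(s,q)$. At $y=0$ it equals $|\lambda|\mathrm{e}^{-2s}q^{-2/3}$, which has a positive definite Hessian. It is therefore uniformly convex on compact sets of $(s,q)$ for $y$ near $0$. Suppose that $J_\lambda(q_*,s_*)=0$. Since $J_\lambda\geq0$ at the midpoint of $(q,s)$ and $(q_*,s_*)$, we obtain
\begin{equation}\label{gap}
J_\lambda(q,s)\geq\tfrac19\|(q-q_*)_y\|_{L^2}^2+\delta\,(s-s_*)^2 .
\end{equation}
Here $\delta>0$ is uniform as long as $s$ is bounded and $q$ is bounded above and away from zero on $[-\frac12,\frac12]$.

\emph{Uniqueness.} Let $v$ be an increasing lap that changes sign. Odd reflection of its two halves about its zero gives two laps $v^\pm$ with $c=0$ and $A(v^+)+A(v^-)=2A(v)$. If $v$ belongs to a ground state, then $A(v^\pm)=0$. By (\ref{gap}), there is at most one lap with $c=0$ and zero action. Hence the ground state $u_*$ is unique.

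\emph{Hyperbolicity.} On the section $\{u'=0,\ \cH=\lambda\}$ near the minimum of $u_*$, we use the coordinates $\xi=(u-u_*(0),u''')$. Let $M$ be the linearized return map. Fix $\xi\in\R^2$, let $u^\epsilon$ be the solution of (\ref{1d}) that starts at $\epsilon\xi$, and let $\mathcal A(\epsilon)\geq0$ be its action up to the first return. By (\ref{var}),
\[
\mathcal A(\epsilon)=\tfrac12\epsilon^2\big(Q(\xi)-Q(M\xi)\big)+O(|\epsilon|^3),\qquad Q(\xi):=\xi_1\xi_2.
\]
Suppose that $Q(\xi)=Q(M\xi)$. The odd reflection of the positive half of the first lap of $u^\epsilon$ then has action $O(|\epsilon|^3)$, so (\ref{gap}) gives $|s-s_*|+\|q-q_*\|_\infty=O(|\epsilon|^{3/2})$. For small positive values of $u^\epsilon$, the slope of $u^\epsilon$ as a function of $u^\epsilon$ thus differs by $o(\epsilon)$ from that of $u_*$. By Gronwall's inequality, $u^\epsilon$ is $o(\epsilon)$-close on a fixed interval to the translate of $u_*$ that has the same zero. Hence $\partial_\epsilon u^\epsilon|_{\epsilon=0}$ is a multiple of $u_*'$ on an interval, and therefore everywhere. Since $(u^\epsilon)'(0)=0$ and $u_*''(0)\neq0$, this multiple is zero, so $\xi=0$.

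It follows that $Q(\xi)-Q(M\xi)$ is positive definite. If $M$ had an eigenvector $\zeta\in\mathbb C^2$ with eigenvalue of modulus one, then $Q(\mathrm{Re}\,\zeta)+Q(\mathrm{Im}\,\zeta)=\mathrm{Re}(\zeta_1\bar\zeta_2)$ would be unchanged by $M$, which is impossible.

\emph{Rolls with $S=0$.} Let $\mu\leq1$, and let $u$ be a roll with $h:=\cH(u)=\cE(u)$. Multiplying (\ref{1d}) by $u$ and averaging gives $h=-\frac14\langle u^4\rangle<0$. The function $G:=\sqrt{F-h}$ is convex, because it is the Euclidean norm of a vector of three nonnegative convex functions. With $\sigma=1/a$ and $\beta=c/a$, we have
\[
a^{-2}\big(F(c+ay)-h\big)=\big[\sigma\, G\big((\beta+y)/\sigma\big)\big]^2,
\]
and the bracket is convex in $(\beta,\sigma)$. By (\ref{cvx}), $J_h$ is convex in $(q,\beta,\sigma)$.

Join the increasing lap of $u$ to that of $u_*$ by a straight line in these variables, parametrized by $t\in[0,1]$. Rolls are even about their nondegenerate extrema, so along this line $q$ is $(1-y^2)^{3/4}$ times a smooth positive function of $(y,t)\in[-1,1]\times[0,1]$. The corresponding laps solve $y''=\frac12(q^{4/3})_y$ with $y(0)=-1$ and $y'(0)=0$, and so they depend smoothly on $t$. At $t=0$ we have $A_h=0$, and $\dot A_h=0$ by (\ref{var}). Hence $J_h$ and its $t$-derivative vanish at $t=0$, and convexity gives $J_h\geq0$ at $t=1$. This means that $\lambda\geq h=\cE(u)$, so $u=u_*$.
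\end{proof}

\section{Rolls of least energy}\label{s:rolls}

In this section we prove Proposition~\ref{p:ground}. The existence and shape of periodic minimizers of second-order functionals on the line are well known \cite{LM,MPT,MZ}. We give a short argument that also yields finiteness.

\begin{lemma}\label{l:lap}
There are constants $\ell_+$ and $C$ such that every lap with $A(v)\leq\frac12w\ell$ satisfies $2\leq\ell\leq\ell_+$ and $\|v\|_{H^2}\leq C$.
\end{lemma}

\begin{proof}
If $\ell\leq2$, then $\int(v')^2\leq(\ell/\pi)^2\int(v'')^2\leq\frac12\int(v'')^2$ and $A(v)\geq w\ell$. Hence $\ell>2$. From $\int(v')^2\leq\int(\frac14(v'')^2+v^2)$ we obtain
\[
\int\big(\tfrac14(v'')^2+v^2\big)\leq A(v)+\int\big(2v^2-W(v)\big)\leq C\ell.
\]
Thus $\|v\|_{H^2}^2\leq C\ell$ and $\max(v')^2\leq2\|v'\|_{L^2}\|v''\|_{L^2}\leq C\ell$. Choose $K$ so that $W(u)\geq w+\frac12u^2$ for $|u|\geq K$, and let $g(u)=\mathrm{sign}(u)(|u|-K)_+$. Then
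\[
\int_{|v|>K}(v')^2=-\int g(v)v''\leq\int\big(\tfrac12(v'')^2+W(v)-w\big),\qquad
\int_{|v|\leq K}(v')^2\leq2K\max|v'|,
\]
where the second inequality uses monotonicity. Therefore $A(v)\geq w\ell-C\sqrt\ell$, which bounds $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ground}]
For each $0<\epsilon<w/2$, there is a trigonometric polynomial with $\cE<\lambda+\epsilon$, and it is not constant. Cutting it at its critical points, we find a lap with $A\leq\epsilon\ell$. We rescale these laps to $[0,1]$ and let $\epsilon\to0$. Lemma~\ref{l:lap} and weak lower semicontinuity give a lap with $A=0$.

Any segment $v$ with $A(v)=0$ minimizes $A$, so it solves (\ref{1d}). By (\ref{var}), we have $\cH(v)=\lambda$ and $v'''=0$ at both ends. At each critical point of $v$, it follows that $(v'')^2=2W(v)>0$. An interior critical point splits $v$ into two segments, and both have zero action by (\ref{pos}). Hence $v'''$ vanishes at every critical point. By uniqueness for (\ref{1d}), $v$ extends to a solution that is even about each of them. This solution is a translate of a ground state. Conversely, the laps of a ground state have zero action, so $\cH=\lambda$, and $S=0$ by (\ref{S}).

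A ground state with minimum value $a$ is the solution $u_a$ of (\ref{1d}) with initial data $(a,0,\sqrt{2W(a)},0)$. The set $Z$ of these values is compact by Lemma~\ref{l:lap}. For $a$ near a point of $Z$, the first positive zero of $u_a'$ is simple and depends analytically on $a$. The action of the first lap of $u_a$ is therefore analytic in $a$, and it vanishes exactly on $Z$. Consequently, each accumulation point of $Z$ is an interior point. The set of accumulation points is thus open, closed, and bounded in $\R$. It must be empty, so $Z$ is finite.
\end{proof}

\section{Construction of radial minimizers}\label{s:min}

We begin with a local bound that does not depend on the size of the domain.

\begin{lemma}\label{l:bound}
Let either $D=B_R$ and $U\in H^2_0(D)$, or $D=\R^n$ and $U\in W^{2,\infty}+H^2$. Suppose that $\Delta^2U+2\Delta U+F'(U)=g$ weakly in $D$, where $\|g\|_{L^2}\leq1$. Then $\|U\|_{H^4(B_1(x_0))}\leq C$ whenever $B_3(x_0)\subset D$, where $C$ depends only on $F$ and $n$.
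\end{lemma}

\begin{proof}
Let $\phi=\exp(-\sqrt{1+|x-x_0|^2})$, so that $|\nabla\phi|+|\Delta\phi|\leq C\phi$, and let $\|\cdot\|$ be the norm in $L^2(D,\phi\dd x)$. Integration by parts gives $\|\nabla U\|^2\leq\|U\|\|\Delta U\|+C\|U\|\|\nabla U\|$. Testing the equation with $\phi U$, we obtain
\[
\|\Delta U\|^2+\int\phi\,UF'(U)\leq C\|\Delta U\|\big(\|\nabla U\|+\|U\|\big)+\|U\|\leq\tfrac12\|\Delta U\|^2+C\|U\|^2+1.
\]
Hypothesis~\ref{h:F} now bounds $\|\Delta U\|$ and $\|U\|$. Interior estimates bound $U$ in $H^2(B_2(x_0))$, hence in $L^\infty(B_2(x_0))$ since $n\leq3$, and then in $H^4(B_1(x_0))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exist}(i)]
The functional $E(\cdot;R)$ is coercive and weakly lower semicontinuous on the radial functions in $H^2_0(B_R)$, so it has a minimizer $U_R$. Averaging test functions over rotations shows that $U_R$ is a stationary solution of (\ref{pde}) in $B_R$. By Lemma~\ref{l:bound}, a subsequence converges in $H^2_\mathrm{loc}$ and locally uniformly, as $R\to\infty$, to a bounded radial stationary solution. For a fixed radial $\psi$ with compact support, we compare $U_R$ with $U_R+\psi$ and pass to the limit. This gives (\ref{almost}) with $C_U=0$.
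\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:flow}]
The function $v=U-U_*$ follows the $L^2$-gradient flow of
\[
\cF(v)=\int_{\R^n}\Big(\tfrac12(\Delta v)^2-|\nabla v|^2+F(U_*+v)-F(U_*)-F'(U_*)v\Big)\dd x.
\]
This flow is locally well posed in $H^2$ by standard semilinear theory \cite{Henry}, and it preserves radial symmetry. Since $U_*$ is stationary, radial functions $v\in H^2(\R^n)$ and $\psi\in H^2_0(B_R)$ satisfy
\begin{equation}\label{rel}
\cF(v+\psi)-\cF(v)=|S^{n-1}|\,\big(E(U_*+v+\psi;R)-E(U_*+v;R)\big).
\end{equation}
Taking $v=0$ and using density, we see that $\cF\geq0$ on radial functions. Hence $\int_0^t\|U_t\|_{L^2}^2\leq\cF(v_0)$, which bounds $\|v(t)\|_{L^2}$ on finite time intervals. As $F$ is bounded below and $U_*$ is bounded, we also have $\cF(v)\geq\frac14\|\Delta v\|_{L^2}^2-C\|v\|_{L^2}^2$. The $H^2$-norm therefore cannot blow up, and the solution is global.

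Given $t_j\to\infty$, the integral bound allows us to choose $t_j'$ with $t_j-t_j'\to0$ and $\|U_t(t_j')\|_{L^2}\to0$. It also gives $\|U(t_j)-U(t_j')\|_{L^2}\to0$. By Lemma~\ref{l:bound}, a subsequence of $U(t_j')$ converges in $H^2_\mathrm{loc}$ and locally uniformly to a bounded radial stationary solution. For $v=v(t_j')$, the left-hand side of (\ref{rel}) is at least $-\cF(v_0)$. The limit is therefore an almost minimizer, and Theorem~\ref{t:exist}(ii) applies.
\end{proof}

\section{Convergence to rolls in the far field}\label{s:conv}

In this section we prove Theorem~\ref{t:exist}(ii). Let $U$ be an almost minimizer, and write $\Lambda[v]:=L[v]-\lambda$. For $V\in C^2[0,R]$ with $V'(0)=0$, we expand $(\Delta V)^2$ and integrate the mixed term by parts to get
\begin{equation}\label{split}
E(V;R)=\int_0^R\Lambda[V]\,r^{n-1}\dd r+\frac{n-1}{2}\Big(\int_0^R(V')^2r^{n-3}\dd r+R^{n-2}V'(R)^2\Big).
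\end{equation}
The term in parentheses is $o(R^{n-1})$, uniformly for $V$ bounded in $C^2$. For a ground state $u$, the function $\Phi_u(x):=\int_0^x\Lambda[u]$ is periodic and odd, and it vanishes at the critical points of $u$. In particular, it has a bounded primitive.

\begin{lemma}\label{l:compare}
The following statements hold.
\begin{compactenum}[(i)]
\item $E(U;R)\leq CR^{n-1}$ for all $R\geq2$.
\item If $R_k\to\infty$, $U'(R_k)=0$, and $U(\cdot+R_k)$ converges in $C^2_\mathrm{loc}$ to a translate of a ground state, then $\limsup_k R_k^{1-n}E(U;R_k)\leq0$.
\item There is a $T_0$ such that $U'$ has a zero in every interval of length $T_0$ in $[0,\infty)$.
\end{compactenum}
\end{lemma}

\begin{proof}
Let $u$ be a ground state and set $V(r)=u(r-R+\theta)$ on $[1,R-1]$. Using fixed cutoff functions, we let $V$ pass to zero near $r=0$ and to $U$ near $r=R$. Denote by $d$ the distance in $C^2[-1,0]$ between $U(\cdot+R)$ and $u(\cdot+\theta)$. Two integrations by parts in (\ref{split}) give
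\[
R^{1-n}E(V;R)=\Phi_u(\theta)+O(d)+o(1).
\]
Now (\ref{almost}) implies (i). It also implies (ii), since there $d\to0$ and $u'(\theta)=0$.

For (iii), suppose that $U$ is monotone on $I=[s,s+T]$, where $T\geq2$. Then $\int_I(U')^2\leq C$, so $\int_I\Lambda[U]\geq wT-C$. Replace $U$ on $I$ by a ground state, interpolating on a unit interval at each end. The new function $V$ satisfies $\int_I\Lambda[V]\leq C$, and the constants do not depend on $s$ or $T$. By (\ref{split}), the energy changes by at most $s^{n-1}(2C-wT+o(1))$ as $s\to\infty$. For fixed $T>2C/w$ and all large $s$, this contradicts (\ref{almost}).
\end{proof}

Let $\pi(r)$ be the largest zero of $U'$ in $[0,r]$, and define
\[
m(r):=\int_0^{\pi(r)}\Lambda[U]\dd s,\qquad \Phi(r):=\int_{\pi(r)}^r\Lambda[U]\dd s.
\]
The function $m$ is nonnegative and nondecreasing by (\ref{pos}), and $\Phi$ is bounded by Lemma~\ref{l:compare}(iii). Since $m+\Phi$ is a primitive of $\Lambda[U]$, equation (\ref{split}) gives
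\begin{equation}\label{balance}
\frac{E(U;R)}{R^{n-1}}=\mathcal D(R)+\Phi(R)-\frac{n-1}{R^{n-1}}\int_0^R\Phi(r)\,r^{n-2}\dd r+o(1),
\end{equation}
where
\begin{equation}\label{D}
\mathcal D(R):=\frac{n-1}{R^{n-1}}\int_0^R\big(m(R)-m(r)\big)r^{n-2}\dd r\;\geq\;8^{1-n}\big(m(R)-m(R/8)\big).
\end{equation}
By Lemma~\ref{l:compare}(i), $\mathcal D$ is bounded, and therefore
\begin{equation}\label{dyadic}
m(R)-m(R/8)\leq C,\qquad m(R)=O(\ln R).
\end{equation}
We call a sequence $s_k\to\infty$ \emph{quiet} if $m(s_k+T)-m(s_k-T)\to0$ for every fixed $T$.

\begin{lemma}\label{l:quiet}
Every quiet sequence has a subsequence along which $U(\cdot+s_k)\to u(\cdot+\theta)$ in $C^4_\mathrm{loc}$ and $\Phi(\cdot+s_k)\to\Phi_u(\cdot+\theta)$ locally uniformly, for some ground state $u$ and some $\theta$.
\end{lemma}

\begin{proof}
A subsequence of $U(\cdot+s_k)$ converges to a solution $v$ of (\ref{1d}). By Lemma~\ref{l:compare}(iii), we may assume that $U'(\cdot+s_k)$ has zeros $x_k^\pm\to x^\pm$ with $x^-<x^+$. The action of $v$ on $[x^-,x^+]$ is the limit of $m(s_k+x_k^+)-m(s_k+x_k^-)$, which is zero. Proposition~\ref{p:ground} gives $v=u(\cdot+\theta)$. Finally,
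\[
\Phi(s_k+x)=\int_{s_k+x_k^-}^{s_k+x}\Lambda[U]\dd s-\big(m(s_k+x)-m(s_k+x_k^-)\big)\longrightarrow\int_{x^-}^x\Lambda[v]\dd s=\Phi_u(x+\theta).
\qedhere
\]
\end{proof}

The integral in (\ref{balance}) is the first-order effect of curvature on the energy. The next lemma shows that it averages out.

\begin{lemma}\label{l:average}
We have $\int_0^R\Phi(r)\,r^{n-2}\dd r=o(R^{n-1})$.
\end{lemma}

\begin{proof}
Choose $C_0$ so that $|\int_I\Phi_u|\leq C_0$ for all intervals $I$ and all ground states $u$. Fix $T>0$ and let $\bar\Phi(s)=T^{-1}\int_s^{s+T}\Phi$. There is an $N$ such that
\[
s\geq N\quad\text{and}\quad m(s+N)-m(s-N)\leq1/N\qquad\text{imply}\qquad|\bar\Phi(s)|\leq2C_0/T,
\]
since otherwise we would obtain a quiet sequence that contradicts Lemma~\ref{l:quiet}. The set of $s\in[N,R]$ with $m(s+N)-m(s-N)>1/N$ has measure at most $2N^2m(R+N)$, which is $O(\ln R)$ by (\ref{dyadic}). As $\Phi$ is bounded, we also have $\int_0^R(\Phi-\bar\Phi)r^{n-2}\dd r=O(R^{n-2})$. Hence
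\[
\limsup_{R\to\infty}R^{1-n}\Big|\int_0^R\Phi(r)\,r^{n-2}\dd r\Big|\leq2C_0/T,
\]
and $T$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exist}(ii)]
Divide $[2^k,2^{k+1}]$ into $k$ equal parts. By (\ref{dyadic}), $m$ increases by at most $C/k$ on one of them. Let $R_k$ be a zero of $U'$ within distance $T_0$ of the midpoint of this part. The sequence $R_k$ is quiet, and $\Phi(R_k)=0$. Applying Lemmas~\ref{l:quiet} and~\ref{l:compare}(ii) to arbitrary subsequences, we obtain $\limsup R_k^{1-n}E(U;R_k)\leq0$. By (\ref{balance}) and Lemma~\ref{l:average}, it follows that $\mathcal D(R_k)\to0$.

Since $[R_k/8,R_k]\supset[2^{k-2},2^k]$ for large $k$, inequality (\ref{D}) gives $m(2^k)-m(2^{k-2})\to0$. Thus \emph{every} sequence $s_k\to\infty$ is quiet. By Lemma~\ref{l:quiet}, the $\omega$-limit set of the bounded curve $z(r)$ lies in the union of the orbits of the ground states. This set is connected, while these orbits are compact, disjoint, and finite in number. It therefore lies in a single orbit.
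\end{proof}

\section{Dynamics near the family of periodic orbits}\label{s:drift}

In this section we prove Theorem~\ref{t:select}(i)--(ii). Let $U$ be a target pattern with roll $u$ of period $p$, and set $h_*:=\cH(u)$.

\begin{proof}[Proof of Theorem~\ref{t:select}(i)]
By (\ref{H}) and (\ref{S}), we have
\[
\cH(z(s+p))-\cH(z(s))=\frac{n-1}{s}\big(pS(u)+o(1)\big)\qquad\text{as }s\to\infty.
\]
Since $\cH(z(r))$ is bounded, summing over $s\in p\mathbb N$ shows that $S(u)=0$.
\end{proof}

From now on, $u$ is hyperbolic. We will use a discrete form of the drift equation (\ref{drift}), and also the following exact form of it, which is a radial Pohozaev identity. With $\tilde\cH:=\cH(z)+\rho z_2z_3$, differentiation along (\ref{ode}) gives
\begin{equation}\label{exact}
\big(r^{n-1}(\tilde\cH-h_*)\big)'=(n-1)\,r^{n-2}\Big(\tfrac12(\Delta U)^2-(U')^2+F(U)-h_*-\frac{U'\Delta U}{r}\Big).
\end{equation}

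On the section $\{z_2=0\}$ near the minimum of $u$, we use the coordinates $h=\cH(z)-h_*$ and $\xi=(z_1-u(0),z_4)$. For a small \emph{constant} $\rho$ of either sign, let $(P^h,P^\xi)(h,\xi,\rho)$ and $T(h,\xi,\rho)$ be the return map and the return time of (\ref{ode}). The matrix $M=\partial_\xi P^\xi(0,0,0)$ has no eigenvalues on the unit circle. The equation $P^\xi(h,\xi,\rho)=\xi$ therefore has a locally unique smooth solution $\xi=\Xi(h,\rho)$, and we set $\tau(h,\rho):=T(h,\Xi(h,\rho),\rho)$. The points $(h,\Xi(h,0))$ belong to periodic solutions $u_h$ of (\ref{1d}) with period $\tau(h,0)$.

\begin{lemma}\label{l:map}
We have
\begin{equation}\label{Ph}
P^h(h,\xi,\rho)=h-\rho\,p\,h+\rho\,O\big(h^2+|\xi-\Xi(h,\rho)|+|\rho|\big),\qquad \tau_\rho(0,0)=0.
\end{equation}
\end{lemma}

\begin{proof}
Integrating (\ref{H}) up to the first return gives
\[
P^h=h+\rho\big[\tau(h,0)S(u_h)+O(|\xi-\Xi(h,\rho)|+|\rho|)\big].
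\]
By (\ref{S}), $\tau(h,0)S(u_h)$ is the action $A_{h_*+h}$ of one period of $u_h$. It vanishes at $h=0$, and its $h$-derivative is $-\tau(h,0)$ by (\ref{var}). This proves the first claim; compare \cite[Lemma~3.1]{B}.

Let $\cR=\mathrm{diag}(1,-1,1,-1)$. This map preserves the section and $h$, and it changes the sign of $\xi_2$. If $z(x)$ solves (\ref{ode}) with the constant $\rho$, then $\cR z(-x)$ solves it with the constant $-\rho$. By the first claim, the orbit through $(0,\Xi(0,\rho))$ returns at $(h',\Xi(0,\rho))$ with $h'=O(\rho^2)$. The reversed orbit starts at $(h',\cR\Xi(0,\rho))$ and returns, after the same time, with the same $\xi$-coordinate. Hence $\cR\Xi(0,\rho)=\Xi(h',-\rho)$ and $\tau(h',-\rho)=\tau(0,\rho)$, which gives $\tau_\rho(0,0)=0$.
\end{proof}

Let $r_j$ be the successive radii at which $z(r)$ crosses the section, let $(h_j,\xi_j)$ be the crossing points, and put $\rho_j=(n-1)/r_j$. We have $(h_j,\xi_j)\to0$ and $r_j/j\to p$. Since $\rho$ varies by $O(j^{-2})$ on $[r_j,r_{j+1}]$,
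\begin{equation}\label{rec}
(h_{j+1},\xi_{j+1},r_{j+1}-r_j)=(P^h,P^\xi,T)(h_j,\xi_j,\rho_j)+O(j^{-2}).
\end{equation}

\begin{lemma}\label{l:rates}
If $n=2$, then $r_jh_j=c+O(j^{-1})$ for some $c\in\R$. If $n=3$, then $h_j=O(j^{-2}\ln j)$. In both cases,
\begin{equation}\label{rates}
\xi_j=\Xi(h_j,\rho_j)+O(j^{-2}),\qquad \xi_{j+1}-\xi_j=O(j^{-2}),\qquad \int_{r_j}^{r_{j+1}}(L[U]-h_*)\,r\dd r=O(j^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
The differences $\eta_j=\xi_j-\Xi(h_j,\rho_j)$ tend to zero and satisfy
\[
\eta_{j+1}=(M+o(1))\eta_j+O\big(|h_{j+1}-h_j|+j^{-2}\big).
\]
We claim that, for $a\in\{1,2\}$,
\begin{equation}\label{slave}
h_{j+1}-h_j=O(j^{-a})\qquad\text{implies}\qquad\eta_j=O(j^{-a}).
\end{equation}
Indeed, since $M$ is hyperbolic, variation of constants gives a $\vartheta\in(0,1)$ such that
\[
|\eta_j|\leq C\vartheta^{j-j_0}+\sum_{i\geq j_0}\vartheta^{|i-j|}\big(\epsilon|\eta_i|+Ci^{-a}\big),\qquad j\geq j_0,
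\]
where $\epsilon\to0$ as $j_0\to\infty$. We multiply by $\min(j,N)^a$, take the supremum over $j$, absorb the term with $\epsilon$, and let $N\to\infty$.

By (\ref{H}), the assumption in (\ref{slave}) holds with $a=1$. Equations (\ref{Ph}) and (\ref{rec}) then give
\begin{equation}\label{hrec}
h_{j+1}=\Big(1-\frac{n-1+o(1)}{j}\Big)h_j+O(j^{-2}),
\end{equation}
so that $h_j=O(j^{-3/4})$. Hence $\delta_j:=|h_j|+|\xi_j|+\rho_j=O(j^{-3/4})$.

The restriction of $U$ to $[r_j,r_{j+1}]$ is a segment. Its length and, after rescaling to $[0,1]$, its $C^2$-profile are $O(\delta_j)$-close to those of one period of $u$. At $u$, the action $A_{h_*}$ vanishes because $S(u)=0$, and its first variation vanishes by (\ref{var}). Moreover, $\int_0^p(L[u]-h_*)\,x\dd x=0$, because $L[u]-h_*$ has mean zero and is even about $p/2$. Writing $r=r_j+(r-r_j)$, we obtain
\begin{equation}\label{second}
\int_{r_j}^{r_{j+1}}(L[U]-h_*)\dd r=O(\delta_j^2),\qquad
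\int_{r_j}^{r_{j+1}}(L[U]-h_*)\,r\dd r=O(j\delta_j^2+\delta_j)=O(j\delta_j^2).
\end{equation}
The last factor in (\ref{exact}) equals $L[U]-h_*+(n-2)U'U''/r+O(r^{-2})$, and $U'U''$ has integral zero over $[r_j,r_{j+1}]$. Since $\tilde\cH=\cH$ at each $r_j$, we conclude that
\[
r_{j+1}^{n-1}h_{j+1}-r_j^{n-1}h_j=O(j^{n-2}\delta_j^2).
\]
Summing with $\delta_j=O(j^{-3/4})$ gives $h_j=O(j^{-1})$, and thus $\delta_j=O(j^{-1})$. Summing once more gives the stated asymptotics of $h_j$. Now (\ref{hrec}) shows that (\ref{slave}) applies with $a=2$. Together with (\ref{second}), this proves (\ref{rates}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:select}(ii)]
By (\ref{rec}) and Lemmas~\ref{l:map} and~\ref{l:rates}, we have
\[
r_{j+1}-r_j=p+\tau_h(0,0)h_j+O(j^{-2}).
\]
For $n=2$, set $\kappa:=\tau_h(0,0)\,c/p$. The increments of $r_j-\kappa\ln r_j$ are then $p+O(j^{-2})$, so $r_j-\kappa\ln r_j+\theta=jp+O(j^{-1})$ for some $\theta$. For $n=3$, we obtain $r_j+\theta=jp+O(j^{-1}\ln j)$ in the same way. Since $U(r)=u(r-r_j)+O(j^{-1})$ on $[r_j,r_{j+1}]$, the expansions follow.
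\end{proof}

\section{Logarithmic versus constant phase}\label{s:log}

In the plane, the constant $c$ from Lemma~\ref{l:rates} measures the energy gained or lost by moving the rolls in the far field. A logarithmic cutoff makes all other costs of such a displacement small, and this forces $c=0$ for almost minimizers.

\begin{proof}[Proof of Theorem~\ref{t:select}(iii)]
By Theorem~\ref{t:exist}(ii), $u$ is a ground state, so $h_*=\lambda$. It suffices to show that $c=0$. Fix $N\in\mathbb Z$ and a small $\delta>0$. Let $\chi$ be a smooth nondecreasing function with
\[
\chi(s)=0\ \text{ for }s\leq1/\delta,\qquad\chi(s)=1\ \text{ for large }s,\qquad\chi'\leq\delta/s,\qquad|\chi''|\leq\delta/s^2.
\]
A sufficiently slowly varying function of $\ln s$ has these properties, and they imply $\int s(\chi')^2\dd s\leq\delta$. For large $j$, let $i=j+N$ and $t=r_j-r_i$, so that $t\to-Np$ as $j\to\infty$. We set $\epsilon=t\chi$ and $\varphi(s)=s+\epsilon(s)$, and define $V$ on $[0,r_j]$ by $V(\varphi(s))=U(s)$. By (\ref{split}),
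\[
E(V;r_j)=\int_0^{r_i}\Big(\varphi K+\frac{(U')^2}{2\varphi\varphi'}\Big)\dd s,\qquad
K:=\varphi'\bigg[\frac12\Big(\frac{U''}{(\varphi')^2}-\frac{U'\varphi''}{(\varphi')^3}\Big)^2-\frac{(U')^2}{(\varphi')^2}+W(U)\bigg].
\]
With $\cH_1:=U'U'''+(U')^2-\frac12(U'')^2+F(U)$, Taylor expansion gives
\[
K=\Lambda[U]+\epsilon'\big(\cH_1-\lambda-(U'U'')'\big)-\epsilon''U'U''+O\big((\epsilon')^2+(\epsilon'')^2\big).
\]
For $n=2$, we have
\[
s(\tilde\cH-\lambda)=s(\cH_1-\lambda)+U'U''-\frac{(U')^2}{2s},\qquad
\big(s(\tilde\cH-\lambda)\big)'=\Lambda[U]-\frac{(U')^2}{2s^2},
\]
where the second identity is (\ref{exact}). After integrating the term with $\epsilon''$ by parts, the terms in $E(V;r_j)$ that are linear in $\epsilon$ therefore add up to
\[
\int_0^{r_i}\big(\epsilon\,s(\tilde\cH-\lambda)\big)'\dd s=t\,r_ih_i.
\]
The product of $\epsilon$ with the linear part of $K$ contributes
\[
\int_0^{r_i}\Big(\epsilon\epsilon'(\cH_1-\lambda)+(\epsilon')^2U'U''\Big)\dd s
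\]
after an integration by parts. This is $O(\delta)$, because $\cH_1-\lambda=O(1/s)$ by Lemma~\ref{l:rates}. All remaining terms are bounded by $C\int\big(s(\epsilon')^2+s(\epsilon'')^2+\epsilon^2s^{-3}\big)\dd s=O(\delta)$. Thus, with constants that depend on $N$ but not on $j$ or $\delta$,
\[
E(V;r_j)=E(U;r_i)+t\,r_ih_i+O(\delta).
\]

By (\ref{split}) and (\ref{rates}), we have $E(U;r_i)-E(U;r_j)=O(j^{-1})$. Furthermore, $V'(r_j)=0=U'(r_j)$ and $V(r_j)-U(r_j)=O(j^{-2})$. We remove this mismatch by adding a multiple of a fixed cutoff function near $r_j$, which changes the energy by $O(j^{-1})$. We now apply (\ref{almost}) and let first $j\to\infty$ and then $\delta\to0$. This gives $Npc\leq C_U$. As $N\in\mathbb Z$ was arbitrary, $c=0$.
\end{proof}

\section{Discussion}

We showed that target patterns exist in two and three dimensions throughout the parameter region in which rolls have less energy than constants, and that their wavenumber is the one predicted in \cite{PM}. The drift equation of \cite{B} identifies the roll that can be reached at infinity and controls the approach to it. Energy minimization provides the connection to the origin. For the cubic equation with $0<\mu\leq1$, the selected wavenumber is the same for all target patterns.

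Several questions remain open. For $\nu\neq0$, we obtain existence and convergence to a roll of least energy, but we have not proved that this roll is unique or hyperbolic. The expansions in Theorem~\ref{t:select}(ii) are conditional in that case. Our existence proof also says nothing about parameters for which rolls minimize the energy only locally.

We do not claim that target patterns are unique. Counting dimensions suggests that they come in one-parameter families along which $\theta$, and in the plane also $\kappa$, varies. Finally, our minimality and stability statements concern radial perturbations only. Since the selected roll lies exactly on the zigzag boundary, stability under nonradial perturbations is likely to depend on the structure of the core.

\end{document}
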